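\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\C{\mathbb C}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}\def\fd{\mathfrak d}
\def\ff{\mathfrak f}\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\ii{\mathfrak i}
\def\fj{\mathfrak j}\def\fk{\mathfrak k}\def\fl{\mathfrak l}\def\fm{\mathfrak m}
\def\fn{\mathfrak n}\def\fp{\mathfrak p}\def\fq{\mathfrak q}\def\fr{\mathfrak r}
\def\fs{\mathfrak s}\def\ft{\mathfrak t}\def\fu{\mathfrak u}\def\fw{\mathfrak w}
\def\fz{\mathfrak z}
\def\so{\mathfrak{so}}\def\sll{\mathfrak{sl}_2}\def\heis{\mathfrak{heis}}
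\def\ad{\operatorname{ad}}\def\Ad{\operatorname{Ad}}
\def\dS{\mathrm{dS}}\def\AdS{\mathrm{AdS}}\def\Heis{\mathrm{Heis}}
\def\la{\langle}\def\ra{\rangle}

\begin{document}

\title[On homogeneous spacetimes of any dimension]{On homogeneous spacetimes of any dimension: focus on non-compact isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simply connected homogeneous Lorentz manifolds with non-compact isotropy in all dimensions. Nothing is assumed about completeness, reductivity or the isometry group. We then determine exactly which of them carry no proper transitive isometric action. Locally, all the exceptions are built on an ideal of Heisenberg type, and they generalize the elliptic plane waves of dimension $3$. As an application, we prove a conjecture of Greenwood and Leistner on indecomposable isotropy.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
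\tableofcontents

\section{Introduction}

The simplest homogeneous spacetimes are the symmetric spaces and the \emph{Lorentz groups}, that is, Lie groups with a left-invariant Lorentz metric. In low dimension there is little else.

$\bullet$ In dimension $3$, Allout, Belkacem and Zeghib \cite[Theorem 1.8]{ABZ} proved that the only other simply connected examples are the non-unimodular elliptic plane waves.

$\bullet$ In dimension $4$, Garc\'ia-R\'io, Guti\'errez-Rodr\'iguez, Rodr\'iguez-Gigirey and V\'azquez-Lorenzo \cite{GGRV} proved that, up to local isometry, one has to add certain plane waves and one family of non-reductive spaces.

We treat all dimensions, both globally and locally. The class of Lorentz groups must first be enlarged, since the product of a time axis with a Riemannian space such as $\mathrm{SU}(3)/T^2$ is neither a group nor symmetric. Call a simply connected Lorentz manifold $M$ \emph{properly homogeneous} if some group of isometries acts on it transitively and properly. Equivalently, some transitive group of isometries preserves a timelike vector field. These manifolds are obtained from Riemannian homogeneous spaces by changing the sign of the metric along an invariant vector field, so their study belongs to Riemannian geometry and we do not pursue it. In dimension at most $4$ they are Lorentz groups, up to a factor $\mathbb S^2$. Our purpose is to find all the other homogeneous spacetimes.

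\subsection{Results on non-compact isotropy}

\subsubsection{Some terminology}
A \emph{pair} $(\fg,\fh)$ is a real Lie algebra with a subalgebra containing no non-zero ideal. It is \emph{Lorentz} if $\fh$ preserves a Lorentz product on $V=\fg/\fh$. The \emph{isometry pair} of a simply connected homogeneous $M$ consists of the Lie algebras of its full isometry group and of a stabilizer. Then $M=G/H$, with $G$ simply connected and $H$ connected. A manifold is \emph{locally homogeneous} if the germs of Killing fields at each point span the tangent space. These germs define its \emph{Killing pair}.

Throughout, $\fk$ denotes a subalgebra such that $\ad_\fg\fk$ is the Lie algebra of a compact group of automorphisms of $\fg$. We use a basis of $\sll=\sll(\R)$ with $[E_0,E_\pm]=\pm2E_\pm$ and $[E_+,E_-]=E_0$. The standard module $\R^2$ has a basis $\epsilon_\pm$ with $E_0\epsilon_\pm=\pm\epsilon_\pm$ and $E_\pm\epsilon_\mp=\epsilon_\pm$.

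\subsubsection{The models}
Below, $\fl$ is any Lie algebra containing $\fk$, $\chi$ is a character of $\fl$, and $Z\in\fl$ satisfies $[Y,Z]=\chi(Y)Z$ for all $Y\in\fl$.

\begin{itemize}
\item[(C)] \emph{Constant curvature fibers.} Here $\fg=\fl\ltimes\ii$ and $\fh=\fk\oplus\so(1,d-1)$, where $\ii$ is the isometry algebra of the \emph{fiber} $\R^{1,d-1}$, $\dS_d$ or $\AdS_d$, with $d\ge3$. In the flat case $Y\in\fl$ centralizes $\so(1,d-1)$ and multiplies translations by $\chi(Y)$. In the curved cases the sum is direct.

\item[(B$_1$)] \emph{Boosts, first kind.} Here $\fg=\sll\oplus\fl$, $\chi=0$ and $\fh=\R(E_0+Z)\oplus\fk$.

\item[(B$_2$)] \emph{Boosts, second kind.} Here $\fg=\fl\oplus\operatorname{span}(B,P,Q)$ and $\fh=\R B\oplus\fk$. Apart from those of $\fl$, the non-zero brackets are $[B,P]=P$, $[B,Q]=-Q$, $[P,Q]=Z$ and $[Y,Q]=\chi(Y)Q$.

\item[(S$_r$)] \emph{Schr\"odinger fibers}, $r\ge0$. Here $Z\ne0$ and $\fg=(\sll\oplus\fl)\oplus(\R^2\otimes\R^r)$. The algebra $\sll$ acts on the factor $\R^2$. An element $Y\in\fl$ acts on the factor $\R^r$ by $\frac12\chi(Y)+\rho(Y)$, where $\rho:\fl\to\so(r)$ is a representation with $\rho(Z)=0$. Moreover
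$$[\epsilon_-\otimes x,\epsilon_+\otimes y]=\la x,y\ra Z,\qquad[\epsilon_\pm\otimes x,\epsilon_\pm\otimes y]=0.$$
The isotropy is $\fh=\fk\ltimes\fn$, with $\fn=\R(E_++Z)\oplus(\epsilon_+\otimes\R^r)$.
\end{itemize}
The last family does not involve $\fl$.
\begin{itemize}
\item[(H)] \emph{Heisenberg extensions.} Here $\fg$ has a nilpotent ideal $\fj$ whose derived algebra is a line $\R Z$. Thus $\fj$ is the sum of a Heisenberg algebra and an abelian one. The isotropy is $\fh=\fk\ltimes\fn$, with $0\ne\fn\subset\fj$ abelian. We require that the normalizer $\ff$ of $\fn\oplus\R Z$ has codimension one in $\fg$ and that, for $T\notin\ff$, the quadratic form $X\mapsto[X,[X,T]]\in\R Z$ is definite on $\fn$.
\end{itemize}
In each case there is a normal subgroup whose orbits are explicit and form a transversally Riemannian foliation. In dimension $3$, type (H) gives the plane waves $(\R\ltimes\Heis_3)/\R$ of \cite[Theorem 1.1]{ABZ}. The next definition extends the distinction made there between real and non-real extensions.

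\begin{definition}\label{real}
A pair of type (H) is \emph{real} if there are a subalgebra $\fg'\supset\fj$ with $\fg'+\fk=\fg$ and an ideal $\fw$ of $\fg'$ with $\fj=\fw\oplus\fn$, such that $\fg'/\fw\to\fg'/\fj$ has a splitting whose image contains that of $\fg'\cap\fk$.

In types (B$_1$) and (S$_0$), $Z$ is \emph{removable} if $Z\neq0$ and $\fl=(\fl'+\fk)\oplus\R Z$ for some subalgebra $\fl'$.
\end{definition}

When $\fj$ is a Heisenberg algebra, the splitting always exists (Lemma \ref{split}). If also $\fk=0$, the pair is real exactly when $\fn$ has a $\fg$-invariant complement in $\fj/\R Z$.

\begin{theorem}\label{A}
Let $M$ be a simply connected homogeneous Lorentz manifold with non-compact isotropy, and let $(\fg,\fh)$ be its isometry pair. Then either
\begin{itemize}
\item $(\fg,\fh)$ is of type {\rm(C), (B$_1$), (B$_2$), (S$_r$)} or {\rm(H)}, or
\item $\fg$ has an ideal of codimension one which acts transitively and defines a real pair of type {\rm(H)}.
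\end{itemize}
Conversely, every pair of these five types is Lorentz, and its isotropy fixes no timelike vector.
\end{theorem}

\subsection{Classification of homogeneous Lorentz spaces}
Our main result is the following.

\begin{theorem}\label{B}
A simply connected homogeneous Lorentz manifold, of any dimension, fails to be properly homogeneous if and only if its isometry pair is
\begin{enumerate}
\item of type {\rm(C)}, with fiber $\dS_d$, or with fiber $\AdS_d$ and $d$ even;
\item or of type {\rm(B$_1$)} or {\rm(S$_0$)}, with $Z$ not removable;
\item or of type {\rm(S$_r$)} with $r\ge1$;
\item or of type {\rm(H)} and non-real.
\end{enumerate}
\end{theorem}

Case (1), and case (2) with $Z=0$, are products of a simply connected (anti) de Sitter space with a Riemannian homogeneous space. Twisted examples of (2) and examples of (3) are given in \ref{examples}.

\subsubsection{The local classification}
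Only the last case of Theorem \ref{B} is visible locally. Call a subalgebra $\fm\subset\fg$ \emph{Riemannian} if $\fm+\fh=\fg$ and $\fm\cap\fh$ fixes a timelike vector of $V$.

\begin{theorem}\label{Loc}
The Killing pair of a locally homogeneous Lorentz manifold has no Riemannian subalgebra if and only if it is of type {\rm(H)} and non-real. In that case $Z$ is a null Killing field, which is locally parallel for some metric in the conformal class.
\end{theorem}

\subsubsection{Plane waves}
A subgroup of $\mathrm O(V)$ is \emph{indecomposable} if it preserves no proper non-zero non-degenerate subspace. The space $G/H$ is \emph{reductive} if $\fh$ has an $\Ad(H)$-invariant complement. The following was conjectured by Greenwood and Leistner \cite[Conjecture 1.2]{GrL}.

\begin{theorem}\label{GL}
Let $G/H$ be a connected reductive homogeneous Lorentz space of dimension at least $4$. If $H$, connected or not, acts indecomposably and not irreducibly on $V$, then $G/H$ is a plane wave.
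\end{theorem}

\subsubsection{Dimension four}
In dimension $3$, Theorem \ref{B} gives back the classification of \cite{ABZ}. In dimension $4$ it gives a global form of \cite[Theorem 2.5]{GGRV}.

\begin{corollary}\label{four}
A simply connected homogeneous Lorentz $4$-manifold is globally isometric to a Lorentz group, a symmetric space, the product of a round $\mathbb S^2$ with a Lorentz group, a plane wave, a space $(\C\ltimes\Heis_3)/\R$ of type {\rm(H)}, or a space $(\widetilde{\mathrm{SL}}_2(\R)\ltimes\Heis_3)/\R^2$ of type {\rm(S$_1$)}.
\end{corollary}

\subsection{Literature}
Non-proper Lorentz actions of simple and semisimple groups were described by Kowalsky \cite{Ko}, Arouche, Deffaf and Zeghib \cite{ADZ}, and Deffaf, Melnick and Zeghib \cite{DMZ}. Alekseevsky, Chrysikos and Galaev \cite{ACG} studied reductive groups with completely reducible isotropy. Type (C) is essentially contained in these works and in \cite{Z2}. The local geometry of types (B$_1$) and (B$_2$) is also known, see \cite{MCWH} and its references. We include the short Section \ref{nonull} for completeness. The new part of Theorem \ref{A} is the case where the isotropy has a non-trivial unipotent radical.

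For general Lie groups, Adams \cite{Ad} described which groups can act with a non-proper orbit. Heisenberg groups and twisted products already govern the compact case \cite{AS,Z1}. The lightlike foliation of Lemma \ref{foliation} is an algebraic counterpart of Zeghib's geodesic lightlike hypersurfaces \cite{Z2}.

Homogeneous plane waves are classified in \cite{BO,HMZ}. For them, Alekseevsky and Galaev gave an algebraic criterion for being a Lorentz group (see \cite[\S1.3]{GGRV}), a precursor of Proposition \ref{critH}. The non-reductive pairs of dimension $4$ were found by Fels and Renner \cite{FR}. The fibers of type (S$_r$) are the Schr\"odinger spacetimes of physics, in the global form of \cite{BHR}. Finally, \cite{GrL} obtains plane waves under the stronger hypothesis that the holonomy of an Ambrose--Singer connection, rather than the isotropy, is indecomposable.

\subsection{Organization of the article}
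Section \ref{iso} lists the possible isotropy algebras and Section \ref{models} constructs the invariant metrics. Theorem \ref{A} is proved in Sections \ref{nonull} and \ref{null}, and Theorems \ref{B} and \ref{Loc} in Section \ref{proper}. Section \ref{waves} deals with plane waves and Section \ref{low} with low dimensions.

\section{The isotropy algebra.}\label{iso}

We write $\bar Y$ for the class in $V$ of $Y\in\fg$, and a dot for the action of $\fh$ on $V$. Recall the \emph{braid lemma}: a trilinear form which is symmetric in its first two variables and skew in its last two is zero. Call a pair \emph{algebraic} if $\ad_\fg\fh$ is the Lie algebra of a real algebraic subgroup of $\mathrm{GL}(\fg)$.

\begin{lemma}\label{alg}
Let $(\fg,\fh)$ be a Lorentz pair. Let $\fd$ be the algebra of derivations of $\fg$ which preserve $\fh$ and are skew on $V$. Then $\fh$ and $\fd$ act faithfully on $V$. Isometry pairs and Killing pairs are algebraic.
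\end{lemma}

\begin{proof}
Let $\fh_0$ be the kernel of $\fh\to\so(V)$, and let $\delta\in\fd$ act trivially on $V$, so that $\delta\fg\subset\fh$. The braid lemma applies to $\la\delta Y\cdot\bar Y',\bar Y''\ra$ and gives $\delta\fg\subset\fh_0$. Taking $\delta\in\ad\fh_0$ shows that $\fh_0$ is an ideal. So $\fh_0=0$, and then $\delta=0$ in general.

For an isometry pair, $e^{t\delta}$ with $\delta\in\fd$ integrates to an automorphism of $G$ preserving $H$, hence to an isometry of $G/H$ fixing the base point. For a Killing pair it gives a local isometry. In both cases $\delta$ acts on $V$ as an element of $\fh$. So $\ad\fh=\fd$, which is algebraic.
\end{proof}

Given null vectors $p,q$ with $\la p,q\ra=1$, the \emph{boost} $B$ is defined by $Bp=p$, $Bq=-q$ and $B=0$ on $\{p,q\}^\perp$. For $e\in\{p,q\}^\perp$, the \emph{null rotation} $X_e$ is
$$X_e\,y=\la y,p\ra e-\la y,e\ra p .$$

\begin{lemma}\label{list}
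The isotropy of an algebraic Lorentz pair has one of the following forms.
\begin{itemize}
\item[(a)] $\fh=\fk$, and it fixes a timelike vector.
\item[(b)] $\fh=\so(W)\oplus\fk$, where $W$ is a Lorentz subspace of dimension $d\ge3$ and $\fk\subset\so(W^\perp)$.
\item[(c)] $\fh=\R B\oplus\fk$.
\item[(d)] $\fh=\fk\ltimes\fn$.
\item[(e)] $\fh=(\R B\oplus\fk)\ltimes\fn$.
\end{itemize}
In the last three cases $\fk$ kills $p$ and $q$, $\ad_\fg B$ is diagonalizable over $\R$, and $\fn=\{X_e:e\in V_1\}$ for a non-zero subspace $V_1\subset\{p,q\}^\perp$.
\end{lemma}

\begin{proof}
The faithful algebraic representation of $\fh$ on $V$ respects real Jordan decompositions. Let $\fn$ be the unipotent radical of $\fh$.

If $\fn=0$, then $V$ is completely reducible. Such a subalgebra of $\so(V)$ fixes a timelike vector, or is as in (b), or preserves two null lines \cite[Section 2]{ACG}. If $\fn\neq0$, it consists of null rotations about a unique null line $\R p$. A reductive Levi factor preserves this line, and by complete reducibility a second null line $\R q$.

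Finally, an algebraic subalgebra preserving $\R p$ and $\R q$ contains the hyperbolic parts of its elements. So it is $\fk$ or $\R B\oplus\fk$.
\end{proof}

\section{The models.}\label{models}

\begin{proposition}\label{converse}
The pairs of the five types are Lorentz, and their isotropy fixes no timelike vector.
\end{proposition}

\begin{proof}
In types (C), (B$_1$) and (B$_2$), $V$ is the sum of a standard $\so(1,d-1)$-module, $d\ge2$, and of $\fl/\fk$, on which $\fh$ acts through $\fk$. The assertion follows.

In type (S$_r$), let $\ff$ be the sum of $\R E_0$, $\R E_+$, $\fl$ and $\R^2\otimes\R^r$, and put $T=E_-$. For $X=t(E_++Z)+\epsilon_+\otimes x$ one finds
$$[X,[X,T]]\equiv(2t^2+|x|^2)Z\mod\fn .$$
Hence types (S$_r$) and (H) share the following properties. The space $\fb=\fn\oplus\R Z$ is an abelian ideal of the hyperplane subalgebra $\ff\supset\fh$. We have $Z\notin\fh$ and $[\fn,\fg]\subset\ff$. Lastly, $X\cdot X'\cdot\bar T=-\beta(X,X')p$ for $X,X'\in\fn$, where $p=\pm\bar Z$ and $\beta$ is positive definite.

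Choose $q\in\bar T+\ff/\fh$ killed by $\fk$. Since $\beta$ is non-degenerate, $\ff/\fh$ is the direct sum of $V_1=\fn\cdot q$ and of its subspace killed by $\fn$. Write the latter as $\R p\oplus V_2$, with $V_2$ invariant under $\fk$. Declare $\operatorname{span}(p,q)$, $V_1$ and $V_2$ orthogonal. Make $p$ and $q$ null with $\la p,q\ra=1$, put $\la X\cdot q,X'\cdot q\ra=\beta(X,X')$, and give $V_2$ a $\fk$-invariant Euclidean product. Then $\fk$ is skew, and $X\in\fn$ acts as the null rotation $X_e$ with $e=X\cdot q$. A non-zero nilpotent skew map fixes no timelike vector.
\end{proof}

In type (H), the class $\bar Z$ spans the image of $X^2$ in $V$ for $0\ne X\in\fn$, and $\ff/\fh$ is its kernel. So $\bar Z^\perp=\ff/\fh$ for every invariant Lorentz product.

\begin{lemma}\label{split}
Consider a pair of type {\rm(H)} where $\fj$ is a Heisenberg algebra. It is real if and only if $\fn$ has a complement $W$ in $\fj/\R Z$ whose stabilizer $\fg_W$ satisfies $\fg_W+\fk=\fg$.
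\end{lemma}

\begin{proof}
If the pair is real, then $Z\in\fw$ because $\fj/\fw$ is abelian. Take $W=\fw/\R Z$.

Conversely, let $U$ be a $\fk$-invariant complement of $\R Z$ in $\fj$, and $\fg_U$ its normalizer in $\fg$. For $Y\in\fg$, the $Z$-component of $\ad Y|_U$ equals $\ad u|_U$ for a unique $u\in U$. Hence
\begin{equation}\label{gU}
\fg=\fg_U\oplus U,\qquad\fg_U\cap\fj=\R Z,\qquad\fk\subset\fg_U.
\end{equation}
Take $\fg'=\fg_W$, and let $\fw$ be the preimage of $W$. The subalgebra $(\fg'\cap\fg_U)+\fw$ gives the splitting.
\end{proof}

\section{Proof of Theorem \ref{A} in the completely reducible case.}\label{nonull}

In this section and the next, $(\fg,\fh)$ is any algebraic Lorentz pair. We go through Lemma \ref{list}.

\subsection{Case (b)}\label{caseb}
As an $\so(W)$-module, $\fg=\fl\oplus\ii$, where $\fl\supset\fk$ is the centralizer of $\so(W)$ and $\ii\cong\so(W)\oplus W$. Both $\fl$ and $\so(W)$ preserve $\ii$. Since $d\ge3$, there is no invariant linear form on $\Lambda^2W$, so $[W,W]\subset\ii$. Thus $\ii$ is an ideal.

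The pair $(\ii,\so(W))$ has maximal isotropy, so it is the Killing pair of a space of constant curvature. If $\ii$ is semisimple, $\fl$ acts on it by inner derivations which kill $\so(W)$, hence trivially. If $\ii=\so(W)\ltimes W$, then $\fl$ acts on $W$ by scalars. This is type (C).

\subsection{Case (c)}
The eigenspace decomposition of $\ad B$ is $\fg=\R Q\oplus\fg_0\oplus\R P$, with eigenvalues $-1,0,1$. The algebra $\fg_0$ acts on $P$ and $Q$ by characters $\chi_+$ and $\chi_-$, which vanish on $\fk$. It acts on $C=[P,Q]\in\fg_0$ by $\chi_++\chi_-$. So $\operatorname{span}(P,Q,C)$ is an ideal, and $\chi_+(C)=-\chi_-(C)$.

If $\chi_+(C)\ne0$, this ideal is $\sll$. Then $\fg=\sll\oplus\fl$ with $\fk\subset\fl\subset\fg_0$, and $2B=E_0+Z$ with $Z$ central in $\fl$. This is type (B$_1$). If $\chi_+(C)=0$, we get type (B$_2$), with $\fl=\ker\chi_+$, $\chi=\chi_-$ and $Z=C$.

\section{Proof of Theorem \ref{A} in the case of a unipotent radical.}\label{null}

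Until \ref{casee} we are in case (d). Write $V=\R p\oplus V_1\oplus V_2\oplus\R q$, with $V_2$ orthogonal to the other summands. The space of vectors killed by $\fn$ is $V_0=\R p\oplus V_2$. Both $V_0$ and $V_0^\perp=\R p\oplus V_1$ are $\fh$-invariant. Put $\alpha(Y)=\la\bar Y,p\ra$ and $\ff=\ker\alpha$, and fix $T\in\fg$ with $\alpha(T)=1$.

\subsection{A lightlike foliation and an abelian ideal}

\begin{lemma}\label{foliation}
The hyperplane $\ff$ is a subalgebra. If $\bar P=p$, then $[P,\fg]\subset\ff$.
\end{lemma}

\begin{proof}
Since $\fh$ kills $p$, the formula $\omega(\bar Y,\bar Y')=\alpha([Y,Y'])$ defines an $\fh$-invariant $2$-form on $V$. Invariance under $X_e$, for $e\in V_1$, gives
$$\omega(e,y)=\la y,e\ra\,\omega(q,p),\qquad y\in p^\perp.$$
Taking $y=e$ we get $\omega(q,p)=0$, and then $\omega(V_1,p^\perp)=0$.

Now let $\bar Y,\bar Y'\in V_0$. Then $[X_e,Y]$ and $[X_e,Y']$ lie in $\fh$, and the Jacobi identity gives
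$$X_e\cdot\overline{[Y,Y']}=[X_e,Y]\cdot\bar Y'-[X_e,Y']\cdot\bar Y\in V_0 .$$
The left side equals $\omega(\bar Y,\bar Y')e$ modulo $p$, so $\omega(\bar Y,\bar Y')=0$. Hence $\omega$ vanishes on $p^\perp=V_0\oplus V_1$, and $\omega(p,\cdot)=0$.
\end{proof}

\begin{lemma}\label{abelian}
There is $P\in\fg$ with $\bar P=p$ such that $\fb=\fn\oplus\R P$ is an abelian ideal of $\ff$.
\end{lemma}

\begin{proof}
Take a unit vector $e\in V_1$ and a lift $Y_e\in\ff$. Put $P=[Y_e,X_e]$, so that $\bar P=p$. As $\fh$ kills $p$, the element $P$ normalizes $\fh$. So $\fh^+=\fh\oplus\R P$ is a subalgebra, and $\ad P$ induces an endomorphism $A$ of $V$ normalizing the image of $\fh$. It follows that the form
$$S(y,y')=\la Ay,y'\ra+\la y,Ay'\ra$$
is $\fh$-invariant. We show that it vanishes on $p^\perp$.

We have $Ap=0$, and $AV\subset p^\perp$ by Lemma \ref{foliation}. So $S(p,\cdot)=0$. Invariance under $X_{e'}$ gives $S(e',y)=\la y,e'\ra S(q,p)=0$ for $e'\in V_1$ and $y\in p^\perp$. Next, if $\bar Y\in V_0$, then
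$$[P,Y]=[Y_e,[X_e,Y]]-[X_e,[Y_e,Y]].$$
Here $[X_e,Y]\in\fh$ and $[Y_e,Y]\in\ff$, so both terms have their class in $V_0^\perp$. Thus $S(V_0,V_0)=0$, as required.

Therefore $\fh^+$ acts by skew maps on the Euclidean space $\ff/\fh^+=p^\perp/\R p$. Let $\fb$ be the kernel of this action. For $X\in\fb$ we have $[X,\ff]\subset\fh^+$, so the braid lemma applies to the form $\la\overline{[[X,Y],Y']},\bar Y''\ra$ on $\ff$. Hence $\fb$ is an ideal of $\ff$. Clearly $\fb\cap\fh=\fn$. Thus $P\in\fb$ and $\fb=\fn\oplus\R P$.

Finally, $[\fb,\fb]=[P,\fn]$ is an ideal of $\ff$ contained in $\fb\cap\fh=\fn$. It is zero, because no non-zero element of $\fn$ kills $p^\perp$.
\end{proof}

The definition of null rotations now gives
\begin{equation}\label{key}
[X,T]\in\ff\setminus\fb,\qquad[X,[X,T]]\in\fb\setminus\fn\qquad\text{for }0\ne X\in\fn .
\end{equation}
More precisely, $[X_e,[X_e,T]]$ has class $-|e|^2p$. In particular, $\ff$ is the normalizer of $\fb$.

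Let $\fa$ be the largest ideal of $\fg$ contained in $\ff$, and $\fu$ the nilradical of $\fa$. It is stable under derivations of $\fa$, so it is a nilpotent ideal of $\fg$. It contains $\fb\cap\fa$, which is an abelian ideal of $\fa$.

\subsection{The Heisenberg case}

\begin{proposition}\label{propH}
If $\fn\subset\fa$, the pair is of type {\rm(H)}, with $\fj$ the ideal generated by $\fn$.
\end{proposition}

\begin{proof}
We have $\fb\subset\fj\subset\fu$, so $\fj$ is nilpotent. The subspace $\fz=\{X\in\fb:[\fg,X]\subset\fb\}$ is $\ff$-invariant. It meets $\fn$ trivially by \eqref{key}. For $X\in\fb$ we have
$$[T,[X,[X,T]]]=[X,[T,[X,T]]]\in[\fb,\fa]\subset\fb,$$
so $[X,[X,T]]\in\fz$. Therefore $\fz$ is a line $\R Z$ and $\fb=\fn\oplus\R Z$. Since $\fb$ is abelian, we can write
\begin{equation}\label{beta}
[X,[X',T]]=\beta(X,X')Z
\end{equation}
with $\beta$ symmetric on $\fb$. It induces a definite form on $\fb/\R Z$.

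We claim that $\R Z$ is an ideal of $\fg$. Otherwise $[T,Z]\in\fb\setminus\R Z$. The ideal $\ii\subset\fj$ generated by $Z$ then meets $\fb$ in dimension at least two, so it contains some $0\ne X\in\fn$. By \eqref{beta}, $Z$ lies in the ideal $[\ii,\ii]$. Thus $\ii=[\ii,\ii]$, which contradicts nilpotency.

Let $Y\in\fj$. The nilpotent map $\ad Y$ kills $Z$ and sends $T$ into $\ff$. Applying it to \eqref{beta} shows that it is skew for $\beta$. A nilpotent map which is skew for a definite form vanishes, so $[\fj,\fb]\subset\R Z$. The set $\{X\in\fj:[\fj,X]\subset\R Z\}$ is an ideal of $\fg$ containing $\fn$, so it is all of $\fj$. Hence $[\fj,\fj]=\R Z$.
\end{proof}

\subsection{The Schr\"odinger case}

\begin{proposition}\label{propS}
If $\fn\not\subset\fa$, the pair is of type {\rm(S$_r$)}, with $r=\dim\fn-1$.
\end{proposition}

\begin{proof}
By Lie's classification of transitive algebras on the line, $\fg/\fa$ is $\R$, the affine algebra, or $\sll$. In the first two cases $\ff/\fa$ acts faithfully on $\fg/\ff$, whereas $\fb$ acts trivially by Lemma \ref{foliation}. So $\fg/\fa=\sll$, and $\fb$ maps onto the nilradical of the Borel subalgebra $\ff/\fa$. A Borel subalgebra has no non-zero elliptic element, so $\fk\subset\fa$.

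\emph{Choice of a copy of $\sll$.} The ideal $\{Y\in\fg:[Y,\fa]\subset\fu\}$ contains $\fb$, so it maps onto $\fg/\fa$. By complete reducibility, so does the centralizer of $\fk$ in this ideal. By Levi's theorem, that centralizer contains a complement $\sll$ of $\fa$. We choose its basis so that $E_0,E_+\in\ff$. It commutes with $\fk$ and acts trivially on $\fa/\fu$. In the rest of the proof, subscripts on subspaces denote weights of $\ad E_0$.

\emph{The weights.} The space $\fb$ is $E_0$-invariant, so it contains an element $E_++Y$ with $Y\in\fa_2\subset\fu$. The nilpotent ideal $\fu$ acts trivially on each irreducible subquotient of the $\fg$-module $\fu$. On such a subquotient, $E_+$ therefore acts as $E_++Y$. Its square is zero there, because $[\fb,[\fb,\fa]]=0$. Hence $\fa$ is a sum of trivial and standard $\sll$-modules:
$$\fa=\fa_{-1}\oplus\fa_0\oplus\fa_1,$$
and $\fl=\fa_0$ is the centralizer of $\sll$. In particular $Y=0$ and $E_+\in\fb$.

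Put $\fc=\fb\cap\fa$. Since $[E_+,\fc]=0$ and $[E_+,\fa]\subset\fc$, we have $\fc=\fc_0\oplus\fa_1$. As $[\fc_0,E_-]=0$, \eqref{key} gives $\fc_0\cap\fn=0$. So $\dim\fc_0\le1$. Suppose $\fc_0=0$. Then $\fn$ contains some $X=E_++X_1$ with $X_1\in\fa_1$, and
$$[X,[X,E_-]]=-2X+[X_1,[X_1,E_-]]\in-2X+\fc_0\subset\fn .$$
This contradicts \eqref{key}. Thus $\fc_0$ is a line $\R Z$, and $\fb=\R E_+\oplus\fa_1\oplus\R Z$. Comparing weights, we see that $[\fa_{\pm1},Z]=0$, that $\R Z$ is an ideal, and that $[\fa_{-1},\fa_1]\subset\R Z$.

\emph{Normalization of $\fn$.} There is a $\fk$-invariant linear form $\varphi$ on $\fa_1$ such that $X+\varphi(X)Z\in\fn$ for $X\in\fa_1$. By \eqref{key}, the form $[X,[X,E_-]]$ is definite on $\fa_1$. So there is a unique $Y\in\fa_{-1}$ with $[Y,X]=\varphi(X)Z$ for all $X\in\fa_1$, and it commutes with $\fk$. The automorphism $e^{\ad Y}$ preserves $\ff$, $\fa$, $\fb$ and $\fk$. Replacing $\sll$ by its image, we may assume $\fa_1\subset\fn$.

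Then $\fn=\R(E_++tZ)\oplus\fa_1$. As $[E_+,[E_+,E_-]]=-2E_+$, \eqref{key} forces $t\ne0$, and we scale $Z$ so that $t=1$. Now $-2E_+\equiv2Z$ modulo $\fn$. By definiteness, $[X,[X,E_-]]=|X|^2Z$ for a Euclidean norm on $\fa_1=\epsilon_+\otimes\R^r$. This is the bracket of (S$_r$). Finally, $\fl$ commutes with $\sll$ and multiplies $Z$ by a character $\chi$. By the Jacobi identity it acts on $\R^r$ by $\frac12\chi+\rho$, with $\rho$ skew and $\rho(Z)=0$.
\end{proof}

\subsection{Boosts together with null rotations}\label{casee}
In case (e), $\ad B$ defines a grading $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, with $\dim\fg_{-1}=1$, $\fn\subset\fg_1$ and $\dim\fg_1=\dim\fn+1$. Thus $\operatorname{tr}\ad B=\dim\fn\ne0$. The ideal $\fg^u=\ker(\operatorname{tr}\circ\ad)$ is therefore transitive, with isotropy $\fk\ltimes\fn$, and the results above apply to it. Taking $T\in\fg_{-1}$ in \eqref{key} shows that $\fb=\fg_1$.

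\begin{proposition}\label{prope}
If $\fg^u$ is of type {\rm(H)}, then $\fg$ has a transitive ideal of codimension one which defines a real pair of type {\rm(H)}. If $\fg^u$ is of type {\rm(S$_r$)}, then a simply connected space $G/H$ with pair $(\fg,\fh)$ is the product of a Riemannian manifold with $\widetilde{\AdS}_{r+3}$, suitably scaled.
\end{proposition}

\begin{proof}
In the first case $[B,Z]=Z$. So $\R Z$ is an ideal of $\fg$, and it defines a character $\chi$ with $\chi(B)=1$. The ideal $\ker\chi$ contains $\fj$ and defines a pair of type (H). It equals $\fm\oplus\fn$, where
$$\fm=\fg_{-1}\oplus(\fg_0\cap\ker\chi)\oplus\R Z$$
is a subalgebra containing $\fk$. So this pair is real, with $\fg'=\ker\chi$ and $\fw=\fm\cap\fj$.

In the second case $\fg=\sll\oplus\hat\fl\oplus(\R^2\otimes\R^r)$, where $\hat\fl$ is the centralizer of $\sll$. All elements of $B+\fn$ are conjugate under $\exp\fn$. Since $[B,E_+]=E_+$, we may replace $B$ by one of them and assume $B=\frac12E_0+D$, with $D\in\hat\fl$. Then $[D,Z]=Z$, $D$ acts by $\frac12$ on $\R^2\otimes\R^r$, and $\fg_{-1}=\R E_-$. Hence $\hat\fl=\R Z\oplus\R D\oplus\fl_0$, where $\fl_0$ is the centralizer of $D$ and $Z$ in $\hat\fl$. Also $[\fk,D]\subset\fn\cap\hat\fl=0$, so $\fk\subset\fl_0$. We obtain
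\begin{equation}\label{parabolic}
\fg=\fl_0\ltimes\ii_r,\qquad\ii_r=\sll\oplus\R D\oplus\R Z\oplus(\R^2\otimes\R^r),\qquad\fh=\fk\oplus(\R B\oplus\fn),
\end{equation}
where $\fl_0$ acts on $\ii_r$ through $\so(r)$.

The pair $(\ii_r,\R B\oplus\fn)$ depends only on $r$. Its tangent space is $\R p\oplus V_1\oplus\R q$, where $B$ and $\fn$ preserve a unique Lorentz product up to scale. This product is also $\so(r)$-invariant. The subspace $\fl_0/\fk$ of $V$ is killed by $B$ and $\fn$, so it is the orthogonal complement. Hence $G/H$ is the product of the Riemannian space of $(\fl_0,\fk)$ with the Lorentz space of $(\ii_r,\R B\oplus\fn)$.

To identify the latter, let $d=r+3$ and let $\fp\subset\so(2,d-1)$ be the stabilizer of a totally isotropic plane $\Pi$. For any $x\in\AdS_d$, the plane $\Pi$ is spanned by a null vector $p\in x^\perp$ and a vector $x+e$, where $e$ is a unit vector orthogonal to $x$ and $p$. All such configurations are congruent. So the stabilizer of $\Pi$ is transitive on $\AdS_d$, with isotropy algebra $(\R B\oplus\so(r))\ltimes\R^{r+1}$. The nilradical $\heis_{2r+1}$ of $\fp$ is too small for type (H), which needs $\dim\fj\ge2\dim\fn+1$. So $\fp$ has the form \eqref{parabolic} with $\fl_0=\fk=\so(r)$, and $\ii_r$ is transitive on $\AdS_d$.
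\end{proof}

The second alternative cannot occur for an isometry pair, whose isotropy would then contain $\so(1,r+2)$. Together with Proposition \ref{converse} and Section \ref{nonull}, this proves Theorem \ref{A}. \qed

\section{Proper transitive actions, proof of Theorems \ref{B} and \ref{Loc}.}\label{proper}

Write $G_\fm$ for the connected subgroup of $G$ with Lie algebra $\fm$, and call $\fm$ \emph{transitive} if $G_\fm$ is transitive on $G/H$. A simply connected homogeneous $M$ is properly homogeneous exactly when its isometry pair has a transitive Riemannian subalgebra. Any conjugate of such a subalgebra is again one. We shall use the implication
\begin{equation}\label{open}
\fg'+\fk=\fg\ \Longrightarrow\ G=G_{\fg'}G_\fk
\end{equation}
for subalgebras $\fg'$. Indeed, $G_{\fg'}\times G_\fk$ acts on $G$ by left and right translations preserving a Riemannian metric, so an open orbit is also closed.

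\subsection{Type (H)}

\begin{proposition}\label{critH}
A pair of type {\rm(H)} has a Riemannian subalgebra if and only if it is real. It then has a transitive one.
\end{proposition}

\begin{proof}
Suppose the pair is real, and let $\fm\subset\fg'$ be the preimage of the image of the splitting. Then $\fg'=\fm\oplus\fn$ and $\fg'\cap\fk\subset\fm$. Hence $\fm+\fh=\fg$ and $\fm\cap\fh\subset\fk$. Moreover $G_{\fg'}=G_\fm G_\fj=G_\fm G_\fw G_\fn$, so $G=G_\fm H$ by \eqref{open}.

Conversely, let $\fm$ be Riemannian and put $\fm_1=\fm\cap(\fk+\fj)$. Then $\fm_1+\fh=\fk+\fj$.

\emph{Step 1. After conjugating $\fm$ by an element of $\exp\fn$, both components of any element of $\fm_1\subset\fk\oplus\fj$ normalize $\fm$.} Let $K$ be the compact group generated by $\ad\fk$, let $J$ be the simply connected group of $\fj$, and put $N=\exp\fn$. The real algebraic group $\Gamma=K\ltimes J$ acts algebraically on $\fg$. Let $\Gamma_1$ be the identity component of the stabilizer of $\fm$. Its Levi decomposition reads $\Gamma_1=K_1\ltimes J_1$, with $J_1\subset J$ and $K_1$ compact.

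The Lie algebra of $\Gamma_1$ contains $\fm_1$, so $\Gamma_1$ has an open orbit in $\Phi=\Gamma/(K\ltimes N)$. The quotient of $\Phi$ by the central subgroup $\exp\R Z$ is the vector space $\fj/\fb$, on which $\Gamma$ acts by Euclidean isometries. So $\Gamma_1$ is transitive on this quotient. All its orbits in $\Phi$ are therefore open, and it is transitive on $\Phi$. The group $K_1$ is conjugate into $K$, so it fixes a point of $\Phi$. We may thus choose $K_1\subset K\ltimes N$. After conjugation by an element of $N$, we have $K_1\subset K$. This proves Step 1.

\emph{Step 2.} Let $\fj_1$ be the Lie algebra of $J_1$, so that $\fj_1+\fn=\fj$. As $\fn$ is abelian and $[X,[X,T]]\neq0$, we have
\begin{equation}\label{pairing}
[\fj_1,X]=\R Z\qquad\text{for }0\ne X\in\fn.
\end{equation}
Put $\fg'=\fm+\fj$, $\fk'=\fg'\cap\fk$ and $\fw_0=(\fm\cap\fj)+\R Z$. Let $\fw$ be the sum of $\R Z$ and the projection of $\fm_1$ to $\fj$. Then $\fw+\fn=\fj$, and Step 1 gives $[\fg',\fw]\subset\fw_0\subset\fw$. So $\fw$ is an ideal of $\fg'$. The subalgebra $\fm+\fw$ contains $\fk'$ and meets $\fj$ in $\fw$, so it provides the splitting. It remains to prove that $\fw\cap\fn=0$.

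First, $\fw_0\cap\fn=0$. Indeed, suppose $X+tZ\in\fm$ with $0\ne X\in\fn$. Since $\fj_1$ normalizes $\fm$, \eqref{pairing} gives $Z\in\fm$. Then $X\in\fm\cap\fh$, which is impossible.

Now suppose $0\ne X\in\fw\cap\fn$. Then $[\fk',X]\subset\fw_0\cap\fn=0$, and $\kappa+X+tZ\in\fm$ for some $\kappa\in\fk'$ and $t\in\R$. The $\fk'$-module $\fj_1$ is completely reducible. By \eqref{pairing}, it contains an element $Y$ commuting with $\fk'$ such that $[Y,X]=Z$. Hence $Z=[Y,\kappa+X+tZ]\in\fm$, and $\kappa+X\in\fm\cap\fh$. The nilpotent part of $\kappa+X$ on $V$ is $X\ne0$, so it fixes no timelike vector. This is a contradiction.
\end{proof}

\subsection{Types (B$_1$) and (S$_r$)}

\begin{proposition}\label{critS}
Pairs of type {\rm(B$_1$)} and {\rm(S$_r$)} always have a Riemannian subalgebra. They have a transitive one exactly when the type is {\rm(B$_1$)} or {\rm(S$_0$)} and $Z$ is removable.
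\end{proposition}

\begin{proof}
Put $E=E_0$ and $r=0$ in type (B$_1$), and $E=E_+$ in type (S$_r$). In type (B$_1$), the sum of $\fl$ and a Borel subalgebra of $\sll$ not containing $E_0$ is Riemannian. In type (S$_r$), so is $\R E_-\oplus\R E_0\oplus\fl\oplus(\epsilon_-\otimes\R^r)$. Both meet $\fh$ in $\fk$.

Let $\fm$ be Riemannian and transitive. Consider the projection $\pi:\fg\to\sll$, the ideal $\fs=\sll+\R Z+\R^2\otimes\R^r$, and $\fq=\fs+\fk\supset\fh$. For $x\in G_{\sll}$ we have $\fm+\Ad(x)\fh=\fg$, hence $(\fm\cap\fq)+\Ad(x)\fh=\fq$. So the subalgebra $\pi(\fm\cap\fq)$ spans $\sll$ together with any conjugate of $\R E$. Every Borel subalgebra contains such a conjugate, so $\pi(\fm\cap\fq)=\sll$.

Thus $\fm\cap\fq$ contains a copy of $\sll$. This copy lies in $\fs$, because $\fq/\fs$ is of compact type. By conjugacy of Levi factors, we may assume that $\fm$ contains the standard $\sll$. Then $\fm$ is a sum of $E_0$-weight spaces. Elements of $\fh$ have no component of weight $-1$. So $\fm$ contains $\epsilon_-\otimes\R^r$, and hence $\epsilon_+\otimes\R^r\subset\fn$. This forces $r=0$.

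Now $\fm=\sll\oplus\fl'$ with $\fl'+\fk+\R Z=\fl$, and
$$\fm\cap\fh=\{t(E+Z)+\kappa:\ \kappa\in\fk,\ tZ+\kappa\in\fl'\}.$$
This algebra fixes a timelike vector exactly when $t=0$ for all its elements, that is, when $Z\notin\fl'+\fk$. So $Z$ is removable.

Conversely, if $Z$ is removable, then $\fm=\sll\oplus\fl'$ is Riemannian. Applying \eqref{open} to $\fm+\R Z$ gives $G=G_\fm\exp(\R Z)G_\fk=G_\fm H$.
\end{proof}

\subsection{Type (C)}
We use two known facts. First, the only irreducible subalgebra of $\so(1,d)$ is $\so(1,d)$ itself \cite{DO}. Second, for odd $n\geq3$, an irreducible subalgebra of $\so(2,n)$ is the whole algebra, or is $3$-dimensional with $n=3$ \cite{DL}.

\begin{proposition}\label{critC}
A pair of type {\rm(C)} always has a Riemannian subalgebra. It has a transitive one exactly when the fiber is flat, or is $\AdS_d$ with $d$ odd.
\end{proposition}

\begin{proof}
In the flat case take $\fl\ltimes\R^{1,d-1}$. In the curved cases, the translations and homotheties of a half-space model act freely with an open orbit in the fiber. Adding $\fl$ gives a Riemannian subalgebra. For $\AdS_{2n+1}$, the subalgebra $\fl\oplus\mathfrak u(1,n)$ is Riemannian and transitive.

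Suppose that the fiber is curved and that there is a transitive Riemannian subalgebra. Its intersection with $\fk\oplus\ii$ projects to a subalgebra $\fm\subset\ii$ which is Riemannian and transitive for the fiber. View the fiber as a quadric. No proper $\fm$-invariant subspace of the ambient space can meet it.

For $\dS_d$, if $R$ is a proper non-zero subspace of $\R^{1,d}$, then $R$ or $R^\perp$ meets the quadric. So $\fm$ is irreducible, hence $\fm=\so(1,d)$, which is not Riemannian.

For $\AdS_d$ with $d$ even, the second fact shows that $\fm$ preserves a proper non-zero subspace $R$. Neither $R$ nor $R^\perp$ contains a negative vector, so neither does $R+R^\perp=(R\cap R^\perp)^\perp$. Hence $R\cap R^\perp$ is a totally isotropic plane. Therefore $\fm$ lies in the algebra $\fp=\so(r)\ltimes\ii_r$ of \eqref{parabolic}, with $r=d-3$ odd.

Let $\pi:\fp\to\sll$ be the projection. By transitivity, $\pi(\fm)$ spans $\sll$ together with any Borel subalgebra. So it is $\sll$ or an elliptic line. In the first case, as in Proposition \ref{critS}, a conjugate of $\fm$ contains $\epsilon_+\otimes\R^r$, which is impossible. In the second case we may assume that $\fm\subset\pi^{-1}(\R(E_+-E_-))$. The latter algebra defines a pair of type (H), with $\fj=\heis_{2r+1}$, $\fk=\so(r)$ and $\fn=\epsilon_+\otimes\R^r$.

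By Proposition \ref{critH} and Lemma \ref{split}, $\fn$ has a complement $W$ in $\R^2\otimes\R^r$ which is invariant under $A=E_+-E_-+\kappa$, for some $\kappa\in\so(r)$. The half-turn $e^{\pi A}=-1\otimes e^{\pi\kappa}$ preserves both $W$ and $\fn$. Its $(-1)$-eigenspace is $\R^2\otimes R_0$, where the fixed space $R_0$ of $e^{\pi\kappa}$ has odd dimension. So $W\cap(\R^2\otimes R_0)$ is a complement of $\epsilon_+\otimes R_0$, and has odd dimension. It is $A$-invariant, and $e^{\pi A}$ has determinant $-1$ on it. This is absurd.
\end{proof}

\subsection{End of the proofs}
In case (a), $\fg$ itself is Riemannian. In type (B$_2$), the ideal $\fl\oplus\R P\oplus\R Q$ is Riemannian and transitive. In case (e) there is a Riemannian subalgebra by Propositions \ref{prope}, \ref{critH} and \ref{critS}, and for an isometry pair there is a transitive one. The three propositions above settle all other cases. This proves Theorem \ref{B} and the equivalence in Theorem \ref{Loc}.

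In type (H), $\R Z$ is an ideal and $\bar Z^\perp=\ff/\fh$. So the Killing field $Z$ is null and nowhere zero, and $Z^\perp$ is integrable. Locally, after changing the sign of $u$ if needed, $g(Z,\cdot)=e^\phi du$, and $Z\phi=0$ because $Z$ preserves this form. For the metric $e^{-\phi}g$, the field $Z$ is Killing and has a closed dual form. So it is parallel. \qed

\subsection{Examples}\label{examples}

\subsubsection{Schr\"odinger spaces}
Take type (S$_r$) with $\fl=\R Z$ and $r\geq1$. By \ref{casee}, the underlying manifold is $\widetilde{\AdS}_{r+3}$, and the metrics $g_{\AdS}+c\,Z^\flat\otimes Z^\flat$ are invariant. In a half-space chart they read
$$y^{-2}(2\,du\,dv+|dx|^2+dy^2)+c\,y^{-4}du^2 .$$
For $c\ne0$ they do not have constant curvature \cite{BHR}. Here $\fn$ has the largest possible dimension and lies in no nilpotent ideal. By Theorem \ref{A}, the isometry pair is again of type (S$_r$). These spaces are locally Lorentz groups, but they are not properly homogeneous.

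\subsubsection{A twisted example in dimension five}
Take type (B$_1$) with $\fl=\so(2)\ltimes\heis_3$, $\fk=\so(2)$ and $Z$ spanning the center. Any subalgebra $\fl'$ with $\fl'+\fk+\R Z=\fl$ contains $Z$, so $Z$ is not removable. The space is a line bundle over $\widetilde{\dS}_2\times\R^2$, with metrics $g_{\dS}+\lambda g_{\R^2}+\theta^2$. The form $d\theta$ is a combination of the two area forms, with constant coefficients $a\neq0$ and $b$, and $b\to0$ as $\lambda\to\infty$. The Ricci eigenvalues are $1+\frac{a^2}2$, $-\frac{b^2}2$ and $\frac{b^2-a^2}2$. For large $\lambda$ they are distinct, so the full isotropy is $\so(1,1)\oplus\so(2)$. We are then in case (2) of Theorem \ref{B}.

\section{Plane waves, proof of Theorem \ref{GL}.}\label{waves}

The next lemma is a form of \cite[Theorem 3]{GlL}.

\begin{lemma}\label{rosen}
Consider a pair of type {\rm(H)}. Suppose that some ideal of $\fg$ inside $\ff$ contains an abelian subalgebra $\ft\ni Z$ with $\ff=\ft\oplus\fh$. Then any invariant metric is a plane wave near the base point, with parallel field $Z$.
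\end{lemma}

\begin{proof}
The fields of the ideal are everywhere orthogonal to $Z$. Choose a basis $Z,Y_1,\dots,Y_n$ of $\ft$, and a null geodesic $\gamma$ through the base point with $\la\gamma',Z\ra=1$ and $\la\gamma',Y_i\ra=0$. These products are constant along $\gamma$. In the coordinates $\exp(vZ+\sum x^iY_i)\gamma(u)$, the metric takes the Rosen form $2\,du\,dv+g_{ij}(u)dx^idx^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GL}]
We may assume the action effective. Let $\bar H$ be the Zariski closure of $\Ad(H)$ in $\mathrm{GL}(\fg)$, and $\hat\fh$ its Lie algebra. It preserves the bracket, $\fh$, the Lorentz product and the reductive complement. Put
$$\hat\fg=(\hat\fh\ltimes\fg)/\{(\ad\eta,-\eta):\eta\in\fh\}.$$
By Lemma \ref{alg}, $(\hat\fg,\hat\fh)$ is an algebraic Lorentz pair. It is reductive, contains $\fg$ as an ideal, and defines the same local metric.

The group $\bar H$ preserves a degenerate subspace of $V$, hence a null line $\R p$. A reductive Levi factor of $\bar H$, possibly disconnected, preserves a second null line $\R q$. The Lie algebra of the unipotent radical is $\fn=\{X_e:e\in V_1\}$ for some $V_1$. The non-degenerate subspace $\R p\oplus V_1\oplus\R q$ is $\bar H$-invariant, so it equals $V$. Thus $\dim\fn=\dim V-2\ge2$, and we are in case (d) or (e). So $\hat\fg$ or $\hat\fg^u$ is of type (H), or of type (S$_r$) with $r\ge1$. In both cases the normalizer of $\fb$ is a hyperplane of $\hat\fg$ containing $\hat\fh$.

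In type (S$_r$), take $0\ne X\in\epsilon_+\otimes\R^r$ and put $L=\ad(E_++Z)\circ\ad X$. This map kills the normalizer of $\fb$, and $LE_-=-X$. So $L\ne0$, $L\hat\fh=0$ and $L\hat\fg\subset\hat\fh$. But $L$ preserves a reductive complement, so it kills that complement too. This is a contradiction.

So the type is (H). We have $\fj\cap\hat\fh=\fn$, and $\fj$ maps onto $p^\perp$. Hence $\fj=\fn\oplus[T,\fn]\oplus\R Z$. By \eqref{beta}, $\fj$ is a Heisenberg algebra and $\fn$ is Lagrangian in $\fj/\R Z$. Apply Lemma \ref{rosen} to the preimage of a complementary Lagrangian.

Finally, $Z$ is a multiple of $[X,[X,T]]$, where we can take $T\in\fg$. So $Z\in\fg$ is a global Killing field. By analyticity it is parallel everywhere, and the curvature conditions defining a plane wave hold everywhere.
\end{proof}

\section{Low dimensions, proof of Corollary \ref{four}.}\label{low}

\subsection{The properly homogeneous case}
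Let $\dim M=4$, and take a transitive Riemannian algebra $\fg$ of minimal dimension. Its isotropy $\fh\subset\so(3)$ lies in $[\fg,\fg]$, since otherwise an ideal of codimension one would be transitive. If $\fh=0$, then $M$ is a Lorentz group. If $\fh=\so(3)$, the argument of \ref{caseb} gives $\R\times\mathbb S^3$, $\R\times\mathbb H^3$ or $\R\ltimes\R^3$, which are Lorentz groups.

If $\fh=\so(2)$, then $[\fg,\fg]$ contains an element which is not $\ad$-nilpotent. So $\fg$ has a $3$-dimensional Levi factor $\fs$ and a $2$-dimensional radical $\fr$. The case $\sll\ltimes\R^2$ is excluded, since $\fh$ would fix no non-zero vector of $V$. So $\fg=\fs\oplus\fr$. The component of $\fh$ in $[\fr,\fr]$ is both $\ad$-nilpotent and $\ad$-semisimple, hence zero. Thus $M$ is the product of a $2$-dimensional Lorentz group with $\mathbb S^2$ or $\mathbb H^2$. In the second case it is a Lorentz group.

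\subsection{The remaining cases}
We go through Theorem \ref{B}. Case (1), and case (2) with $Z=0$, give symmetric spaces. In case (2) with $Z\neq0$, we have $\dim\fl/\fk=2$ and $\fk$ fixes $Z$. So $\fk=0$ and $Z$ is removable, and this case does not occur. In case (3), $\dim M=2+r+\dim\fl/\fk$ forces $r=1$ and $\fl=\R Z$.

Consider case (4). If $\dim\fn=2$, we get a plane wave as in Section \ref{waves}. Otherwise $\fh=\fn=\R X$ and $\dim\fg=5$. Suppose first that $\ff$ is an ideal isomorphic to $\heis_3\oplus\R$. Then Lemma \ref{rosen} applies to the span of $[T,X]$ and the center of $\ff$, and $M$ is a plane wave. This covers the case $\fj=\ff$.

There remains $\fj=\heis_3$. By Lemma \ref{split}, $\fg$ preserves no line of $\fj/\R Z$. Its image in $\mathfrak{gl}_2(\R)$ has dimension at most two, so it lies in a copy of $\C$. If the image is a line, the kernel is $\ff$. By \eqref{gU} it is isomorphic to $\heis_3\oplus\R$, and we have a plane wave again. If the image is $\C$, take an element of $\fg_U$ acting on $U$ as the identity. It multiplies $Z$ by $2$, so its centralizer in $\fg_U$ is a complement of $\R Z$ isomorphic to $\C$. Hence $\fg=\C\ltimes\heis_3$. \qed

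\medskip
In dimension $3$ the same arguments leave Lorentz groups, symmetric spaces, and the quotients $(\R\ltimes\Heis_3)/\R$ where $\R$ preserves no line of $\heis_3/\R Z$. This is the list of \cite{ABZ}.

\end{document}
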